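\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}

\title{A Mean-Square Proof of Fraenkel's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraenkel's conjecture states that if \(m\ge3\) Beatty sequences with
distinct moduli partition the integers, then their densities are
proportional to \(1,2,\ldots,2^{m-1}\).  Tan and Zhang recently proved it
with the help of three computer verifications.

We give a short, self-contained proof that needs no computer.  We attach a
sawtooth function to each sequence.  The partition forces the sum of these
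functions to have mean square below \(1/6\).  We then show that a sum of
three or more sawtooth functions with distinct frequencies can be this small
only if the frequencies form a geometric progression of ratio two.
\end{abstract}

\section{Introduction and main result}

A Beatty sequence is a real arithmetic progression rounded down to integers.
Two such sequences can partition \(\Z\) in a continuum of ways.  With three
or more, and with no modulus repeated, all freedom in the densities
disappears.

The Beatty sequence with modulus \(\alpha>1\) and shift
\(\beta\in\mathbb R\) is
\[
 S(\alpha,\beta)=\{\lfloor k\alpha+\beta\rfloor:k\in\Z\},
\]
and its density is \(1/\alpha\).

The conjecture grew out of Fraenkel's examples~\cite{Fraenkel} and appears
in the book of Erd\H{o}s and Graham~\cite[p.~19]{EG}.  Graham~\cite{Graham}
excluded irrational moduli, Tijdeman~\cite{Tijdeman} treated up to six
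sequences, and Bar\'at and Varj\'u~\cite{BV} treated seven.  The general
case is a theorem of Tan and Zhang~\cite{TZ}.

Their proof starts from the discrete Fourier transform of Graham and
O'Bryant~\cite{GO}.  An analysis of the resulting inverse-sine inequalities,
completed by three computer searches, yields a sequence of density at least
\(1/3\).  An induction follows, based on balanced words, a criterion for two
Beatty sequences to be disjoint, and the known cases \(m\le7\).  We prove
the same theorem without any of these inputs, and without assuming Graham's
result.

\begin{theorem}[Fraenkel's conjecture]\label{thm:main}
If \(S(\alpha_1,\beta_1),\ldots,S(\alpha_m,\beta_m)\) partition \(\Z\),
where \(m\ge3\) and the real numbers \(\alpha_i>1\) are distinct, then
\[
 \{\alpha_1,\ldots,\alpha_m\}
 =\left\{\frac{2^m-1}{2^j}:0\le j<m\right\}.
\]
\end{theorem}

The smallest instance consists of \(S(7/4,0)\), \(S(7/2,-1)\), and
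\(S(7,4)\), whose residues modulo \(7\) are \(\{1,3,5,7\}\), \(\{2,6\}\),
and \(\{4\}\).

We deduce Theorem~\ref{thm:main} from a statement in which no partition
appears.  Let \(\psi(x)=x-\lfloor x\rfloor-\frac12\), and write
\(\M(f)=\lim_{T\to\infty}T^{-1}\int_0^Tf(t)\,dt\).  Given a finite set \(A\)
of positive reals, with a real phase \(\theta_a\) for each \(a\in A\), put
\[
 F_A(t)=\sum_{a\in A}\psi(at+\theta_a),\qquad E(A)=12\,\M(F_A^2).
\]
We call \(E(A)\) the \emph{energy}; a singleton has energy one.  The phases
are arbitrary, and subsets inherit them.  A \emph{binary chain} is a set of
the form \(\{a,2a,\ldots,2^{k-1}a\}\).

\begin{theorem}[Mean-square rigidity]\label{thm:energy}
If \(|A|\ge3\) and \(E(A)<2\), then \(A\) is a binary chain.
\end{theorem}

\subsection{Proof architecture}

Section~\ref{sec:inequalities} gives two lower bounds for the energy, one
from pairs of summands and one from low frequencies.
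Section~\ref{sec:reduction} shows that the densities in
Theorem~\ref{thm:main} have energy below two.
Section~\ref{sec:removable} finds, in any set of energy below two, an
element whose removal does not increase the energy.
Section~\ref{sec:induction} concludes by induction.  The only outside tools
are elementary Fourier series and the equidistribution of the multiples of
an irrational number.

Several ingredients have earlier sources.  Lemma~\ref{lem:pair} rests on a
shifted form of Franel's integral~\cite{Franel}.  Lemma~\ref{lem:low} is a
Fej\'er average of the variance bound for integer counts known as Yamada's
condition~\cite{Yamada}.  The integration in Section~\ref{sec:reduction} is
the familiar one for a one-dimensional Coulomb system~\cite{Baxter}.
Examining an extreme frequency, where nothing can cancel, goes back to the
Mirsky--Newman argument for exact covers.  From Tan and
Zhang~\cite[Section~7.4]{TZ} we borrow the idea of selecting the least
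element that is not a power of two and summing its dyadic divisors.  The
pattern of deleting an element and reinserting it also follows
\cite{Tijdeman,TZ}.

The new steps are the reduction to the energy and
Theorem~\ref{thm:energy}.  Their advantage is that \(t\) is a real variable.
On \(\Z\), frequencies are identified modulo one, and this produces the
inverse-sine interactions estimated in~\cite{TZ}.  On \(\mathbb R\), a
frequency receives contributions only from its divisors.

\section{Two lower bounds for the energy}\label{sec:inequalities}

Both bounds come from the Fourier expansion of \(F_A\).  For positive reals,
write \(a\mid\xi\) when \(\xi/a\) is an integer, and let
\(e(x)=e^{2\pi ix}\).  From
\(\psi(x)\sim-\sum_{k\ge1}\sin(2\pi kx)/(\pi k)\) we get
\begin{equation}\label{eq:coeff}
 F_A(t)\sim-\frac1\pi\operatorname{Im}\sum_{\xi>0}\frac{c(\xi)}{\xi}e(\xi t),
 \qquad
 c(\xi)=\sum_{a\in A,\ a\mid\xi}a\,e(\xi\theta_a/a).
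\end{equation}
Each of the finitely many summands of \(F_A\) is periodic, and is
approximated in mean square by the partial sums of its Fourier series.
Hence all means used below exist and can be computed term by term, even if
\(F_A\) is not periodic.  In particular,
\begin{equation}\label{eq:parseval}
 \M(F_A)=0,\qquad
 \sum_{\xi>0}\frac{|c(\xi)|^2}{\xi^2}=\frac{\pi^2}{6}E(A).
\end{equation}
Multiplying every element of \(A\) by the same positive number does not
change the energy.

\subsection{Pair correlations}

Put \(\kappa(a,b)=1/(rs)\) if \(a/b=r/s\) in lowest terms, and
\(\kappa(a,b)=0\) if \(a/b\) is irrational.  The \emph{degree} of \(b\in A\)
is
\[
 \deg(b)=\sum_{a\in A\setminus\{b\}}\kappa(a,b).
\]
Degrees are also unchanged by scaling.

\begin{lemma}[Removal inequality]\label{lem:pair}
For every \(b\in A\),
\[
 E(A)\ge E(A\setminus\{b\})+1-\deg(b).
\]
\end{lemma}

\begin{proof}
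For \(a\ne b\), let \(I_a\) be the mean of
\(\psi(at+\theta_a)\psi(bt+\theta_b)\).  Expanding the square gives
\(E(A)=E(A\setminus\{b\})+1+24\sum_{a\ne b}I_a\).  If \(a/b\) is irrational,
the two factors share no frequency and \(I_a=0\).  If \(a/b=r/s\) in lowest
terms, the shared frequencies are \(hsa=hrb\) with \(h\ge1\).  Let
\(\gamma\) be the fractional part of \(s\theta_a-r\theta_b\).  Then
\[
 I_a=\frac1{2\pi^2rs}\sum_{h\ge1}\frac{\cos2\pi h\gamma}{h^2}
 =\frac1{2rs}\left(\Bigl(\gamma-\frac12\Bigr)^2-\frac1{12}\right)
 \ge-\frac{\kappa(a,b)}{24}.\qedhere
\]
\end{proof}

\subsection{Low frequencies}

The jumps of \(F_A\) always use up one unit of energy, so the low
frequencies must fit into what remains.  To state this, put
\begin{equation}\label{eq:kernel}
 K(x)=\left(\frac{\sin\pi x}{\pi x}\right)^2,
 \qquad\text{so that}\qquad
 K(x)\ge\max\left\{0,\,1-\frac{\pi^2x^2}{3}\right\}.
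\end{equation}

\begin{lemma}[Low-frequency inequality]\label{lem:low}
If \(A\) is nonempty and \(N=\sum_{a\in A}a\), then
\[
 L:=\sum_{\xi>0}\frac{|c(\xi)|^2}{\xi^2}K\!\left(\frac{\xi}{N}\right)
 \le\frac{\pi^2}{6}\bigl(E(A)-1\bigr).
\]
In particular \(E(A)\ge1\), and \(E(A)>1\) when \(|A|\ge2\).
\end{lemma}

\begin{proof}
Fix \(\tau\in[0,1]\).  By the definition of \(\psi\),
\[
 F_A(t+\tau/N)-F_A(t)=\tau-Z(t),
\]
where \(Z\) takes integer values.  The left side has mean zero, so
\(\M(Z)=\tau\).  As \(Z^2\ge Z\), its mean square is
\(\M(Z^2)-\tau^2\ge\tau(1-\tau)\).  By \eqref{eq:coeff}, this says that
\[
 \sum_{\xi>0}\frac{|c(\xi)|^2}{\xi^2}
 \left(1-\cos\frac{2\pi\xi\tau}{N}\right)\ge\pi^2\tau(1-\tau).
\]
Integrate against the probability measure \(2(1-\tau)\,d\tau\) on \([0,1]\).
The cosine integrates to \(K(\xi/N)\) and the right side to \(\pi^2/6\).
With \eqref{eq:parseval}, we obtain \(\pi^2E(A)/6-L\ge\pi^2/6\).

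Finally, \(L\ge0\).  If \(|A|\ge2\), the term at \(\xi=\min A\) is positive,
because \(|c(\xi)|=\xi\) and \(0<\xi/N<1\).
\end{proof}

\section{Reduction to mean-square rigidity}\label{sec:reduction}

Before rounding, a Beatty partition places exactly one point in each
interval \([n,n+1)\).  This lets us compute the energy one interval at a
time.

\begin{proposition}[Energy of a partition]\label{prop:partition}
In the setting of Theorem~\ref{thm:main}, the set
\(A=\{1/\alpha_1,\ldots,1/\alpha_m\}\) has sum one, and \(E(A)<2\) for
suitable phases.
\end{proposition}

\begin{proof}
The elements of \(A\) are the densities of the parts, so they add up to one.

\smallskip
\noindent\emph{Centering the shifts.}
Let \(V_i\) be the limiting average of \(\psi(k\alpha_i+\beta_i)^2\) over
\(k=1,2,\ldots\).  If \(\alpha_i\) is irrational, equidistribution gives
\(V_i=1/12\).  If \(\alpha_i=q/p\) in lowest terms, first replace
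\(\beta_i\) by \((\lfloor p\beta_i\rfloor+\frac12)/p\).  This changes none
of the integers \(\lfloor k\alpha_i+\beta_i\rfloor\).  The fractional parts
of \(k\alpha_i+\beta_i\) now cycle through \((j+\frac12)/p\) for
\(0\le j<p\), so \(V_i=(1-p^{-2})/12<1/12\).

\smallskip
\noindent\emph{Integration over unit intervals.}
Choose the phases so that \(F_A(t)=\sum_i\psi((t-\beta_i)/\alpha_i)\).
This function has slope one and falls by one at each point
\(k\alpha_i+\beta_i\).  For each \(n\in\Z\), exactly one pair \((i,k)\)
gives a point of \([n,n+1)\); call that point \(n+u_n\).  The left limit of
\(F_A\) therefore has the same value \(C\) at every integer, and
\[
 F_A(n+x)-C=\begin{cases}x,&0\le x<u_n,\\ x-1,&u_n\le x<1.\end{cases}
\]
It follows that
\[
 \int_n^{n+1}(F_A-C)^2\,dt=\frac{u_n^3+(1-u_n)^3}{3}
 =\frac1{12}+\Bigl(u_n-\frac12\Bigr)^2.
\]
Average over \(n\), grouping the integers by the sequence containing them.
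Since \(\M(F_A)=0\),
\begin{equation}\label{eq:upper}
 E(A)\le12\,\M\bigl((F_A-C)^2\bigr)=1+12\sum_i\frac{V_i}{\alpha_i}\le2.
\end{equation}
The last inequality is strict if some \(\alpha_i\) is rational.

\smallskip
\noindent\emph{Some modulus is rational.}
Suppose not.  Let \(A'\) consist of the rational multiples of
\(1/\alpha_1\) in \(A\).  Its sum is irrational, so \(A''=A\setminus A'\) is
nonempty.  The functions \(F_{A'}\) and \(F_{A''}\) share no frequency,
whence \(E(A)=E(A')+E(A'')\).  As \(m\ge3\), one of the two sets has at
least two elements.  Lemma~\ref{lem:low} gives \(E(A)>2\), contrary to
\eqref{eq:upper}.
\end{proof}

No further property of the partition will be needed.

\section{A removable element}\label{sec:removable}

By Lemma~\ref{lem:pair}, removing an element of degree at most one cannot
increase the energy.  We show that such an element exists.  If all degrees
exceed one, the sum \(N\) of the elements is large.  The first few
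frequencies then enter Lemma~\ref{lem:low} with enough weight to violate it.

\begin{proposition}[An element of small degree]\label{prop:removable}
If \(A\) is nonempty and \(E(A)<2\), then \(\deg(b)\le1\) for some
\(b\in A\).
\end{proposition}

\begin{proof}
Suppose that every degree exceeds one.  Scale so that \(\min A=1\), and let
\(N\) and \(L\) be as in Lemma~\ref{lem:low}.  That lemma gives
\begin{equation}\label{eq:L}
 L<\pi^2/6.
\end{equation}
For \(y\in A\), let \(D(y)\) be the sum of the elements \(a\ne y\) of \(A\)
with \(a\mid y\).  If \(a/y=r/s\) in lowest terms, then
\(y\,\kappa(a,y)=a/r^2\), and \(r=1\) exactly when \(a\mid y\).  Hence
\begin{equation}\label{eq:degree}
 y<y\deg(y)\le D(y)+\frac{N-y-D(y)}4.
\end{equation}

\smallskip
\noindent\emph{All elements are integers.}
Otherwise let \(y\) be the least noninteger in \(A\).  The smaller elements
are integers and cannot divide \(y\).  Thus \(D(y)=0\), and
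\eqref{eq:degree} gives \(N>5y\).  Moreover \(|c(1)|=1\) and \(|c(y)|=y\).
By \eqref{eq:kernel} and \(\pi^2<10\),
\[
 L\ge K(1/N)+K(y/N)>2\left(1-\frac{10}{75}\right)>\frac53>\frac{\pi^2}6,
\]
contradicting \eqref{eq:L}.

\smallskip
\noindent\emph{The first element that is not a power of two.}
If \(A\) consisted of powers of two, its largest element would have degree
less than \(\frac12+\frac14+\cdots=1\).  So there is a least \(y\in A\) that
is not a power of two, and \(y\ge3\).  We claim that
\begin{equation}\label{eq:lower-c}
 |c(n)|\ge1\quad(n=1,\ldots,2y-1),\qquad
 D(y)\le\frac{2y}3-1,\qquad |c(y)|\ge\frac y3+1.
\end{equation}
Let \(n<2y\) be a positive integer.  Its proper divisors are smaller than
\(y\), so those in \(A\) are powers of two.  If \(n\notin A\), or if \(n\)
is a power of two, then \(c(n)\) is a nonempty sum of terms whose absolute
values are distinct powers of two.  The largest of these exceeds the total
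of the rest by at least one, so \(|c(n)|\ge1\).  Otherwise \(n\in A\) and
\(n=2^vw\) with \(w\ge3\) odd.  Then \(D(n)\le2^{v+1}-1\le2n/3-1\), and
\(|c(n)|\ge n-D(n)\ge n/3+1\).  This proves \eqref{eq:lower-c}.

\smallskip
\noindent\emph{A lower bound for \(N\).}
Write \(y=2^vw\) with \(w\ge3\) odd.  If every element of \(A\) divided
\(2y\), we would have \(A\subseteq\{1,2,4,\ldots,2^{v+1},y,2y\}\) and
\[
 \deg(1)\le1-\frac1{2^{v+1}}+\frac3{2y}\le1.
\]
So some \(a\in A\) does not divide \(2y\).  The reduced numerator \(r\) of
\(a/y\) then satisfies \(a\ge r\ge3\), and \(a/r^2\le a/9\le a/4-5/12\).
We may therefore subtract \(5/12\) from the right side of
\eqref{eq:degree}.  This gives \(N>5y-3D(y)+\frac53\ge3y+\frac{14}3\), and
since \(N\) is an integer,
\begin{equation}\label{eq:N}
 N\ge3y+5.
\end{equation}

\smallskip
\noindent\emph{The frequencies below \(2y\).}
Keep only these frequencies in \(L\).  Apply first \eqref{eq:lower-c} and
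then \eqref{eq:kernel}:
\begin{align*}
 L&\ge\sum_{n=1}^{2y-1}\frac{K(n/N)}{n^2}
      +\frac{(y/3+1)^2-1}{y^2}K(y/N)\\
  &\ge\sum_{n=1}^{2y-1}\frac1{n^2}+\frac19+\frac2{3y}
      -\frac{\pi^2(y^2+24y-9)}{27N^2}.
\end{align*}
For \(y\ge3\), the missing tail satisfies
\[
 \sum_{n\ge2y}\frac1{n^2}<\sum_{n\ge2y}\frac1{n^2-1/4}
 =\frac2{4y-1}\le\frac5{9y}.
\]
Using \eqref{eq:N} and \(\pi^2<10\), we conclude that
\[
 L-\frac{\pi^2}6>\frac{y+1}{9y}-\frac{10(y^2+24y-9)}{27(3y+5)^2}
 =\frac{y(17y^2-123y+255)+75}{27y(3y+5)^2}.
\]
The quadratic \(17y^2-123y+255\) has discriminant \(15129-17340<0\), so the
right side is positive.  This contradicts \eqref{eq:L}.
\end{proof}

\section{From removal to the binary classification}\label{sec:induction}

Proposition~\ref{prop:removable} allows induction on \(|A|\).  What is left
is to decide which elements can be added to a binary chain while the energy
stays below two.

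\subsection{Extending a chain}

\begin{lemma}[Chain extension]\label{lem:extension}
Suppose that \(E(A)<2\), that \(b\in A\), and that \(A\setminus\{b\}\) is a
binary chain with \(k\ge2\) elements.  Then \(A\) is a binary chain.
\end{lemma}

\begin{proof}
Scale so that \(A\setminus\{b\}=\{1,2,\ldots,2^{k-1}\}\).  In
\(\{1,2,\ldots,2^i\}\), the element \(2^i\) has degree \(1-2^{-i}\).
Repeated use of Lemma~\ref{lem:pair} thus gives
\(E(A\setminus\{b\})\ge\sum_{i=0}^{k-1}2^{-i}=2-2^{1-k}\).  One more
application, together with \(E(A)<2\), gives
\begin{equation}\label{eq:need}
 \deg(b)>1-2^{1-k}\ge\frac12.
\end{equation}
In particular \(b\) is rational.  Write \(b=2^jr/s\), where \(j\in\Z\) and
\(r,s\) are coprime odd positive integers.  Then
\[
 \deg(b)=\frac1{rs}\sum_{i=0}^{k-1}2^{-|i-j|}.
\]
For \(0\le j<k\), the sum equals \(3-2^{1-k}(2^j+2^{k-1-j})\).  The
exponents \(j\) and \(k-1-j\) are not both zero, so this is at most
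\(3(1-2^{1-k})\).  For other \(j\) the sum is below one, and the same bound
holds.  By \eqref{eq:need}, the odd number \(rs\) is less than three.

Hence \(b=2^j\), with \(j<0\) or \(j\ge k\).  If \(j\le-2\) or \(j\ge k+1\),
then \(\deg(b)<\frac14+\frac18+\cdots=\frac12\), contrary to
\eqref{eq:need}.  So \(b=1/2\) or \(b=2^k\).
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
If \(A=\{a_1,a_2,a_3\}\), two applications of Lemma~\ref{lem:pair} give
\[
 2>E(A)\ge3-\kappa(a_1,a_2)-\kappa(a_1,a_3)-\kappa(a_2,a_3).
\]
Some pair has \(\kappa>1/3\), and therefore has ratio two.
Lemma~\ref{lem:extension} applies with \(k=2\).

If \(|A|\ge4\), Proposition~\ref{prop:removable} provides \(b\in A\) with
\(\deg(b)\le1\), and Lemma~\ref{lem:pair} gives
\(E(A\setminus\{b\})\le E(A)<2\).  By induction \(A\setminus\{b\}\) is a
binary chain, and by Lemma~\ref{lem:extension} so is \(A\).
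\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:partition} and Theorem~\ref{thm:energy}, the
densities \(1/\alpha_i\) are \(a,2a,\ldots,2^{m-1}a\) in some order.  Their
sum is one, so \(a=1/(2^m-1)\).
\end{proof}

\section{Concluding remarks}

The induction carries only the inequality \(E(A)<2\).  The smaller set does
not have to come from a partition, which is why balanced words and
disjointness criteria play no role.  The threshold is sharp: the set
\(\{1,2,3\}\) with phases \(0,\frac12,\frac12\) has energy
\(3-\frac12-\frac13-\frac16=2\).  A binary chain of length \(m\) with phases
\(0,\frac12,\ldots,\frac12\) has energy \(2-2^{1-m}\).

Because means ignore bounded intervals, the proof also applies when the
sequences cover only every sufficiently large integer exactly once.  Tan
and Zhang derive their classification of one-sided balanced words
\cite[Corollary~1.3]{TZ} by an elementary reduction to such covers.  That
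result, too, therefore no longer depends on a computer verification.

\end{document}
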